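\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{remark}[thm]{Remark}

\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\ep{\varepsilon}

\begin{document}

\title{On monotone subspaces and Hilbert factors of unit spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the unit sphere of an infinite dimensional superreflexive Banach space $X$ is uniformly homeomorphic to the unit sphere of $X\oplus H$, where $H$ is the Hilbert space of the same density. No unconditional structure is assumed. The main tool is a linear model for the sphere: every maximal monotone linear subspace of $X\oplus X^*$ has a unit sphere uniformly homeomorphic to that of $X$.

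Two consequences for the uniform classification of spheres follow.

i) Passing from a separable superreflexive space to an infinite dimensional subspace or quotient leaves the uniform type of the sphere unchanged, provided the discarded part has the sphere of a Hilbert space.

ii) Every Banach space with an infinite dimensional superreflexive subspace has the same sphere, up to uniform homeomorphism, as its sum with $\ell_2$.
\end{abstract}
\maketitle

\section{Introduction}

For Banach spaces $X$ and $Y$ we write $X\sim Y$ if the unit spheres $S_X$ and $S_Y$ are uniformly homeomorphic. We say that $X$ {\em absorbs} $Y$ if $X\sim X\oplus Y$, and that $X$ {\em has a Hilbert sphere} if $X\sim H$ for some Hilbert space $H$, possibly finite dimensional. The Mazur maps show that $\ell_p$ has a Hilbert sphere for $1\le p<\infty$. Odell and Schlumprecht \cite{OS} extended this to all spaces of finite cotype with an unconditional basis. Chaatit \cite{C} treated Banach lattices, and Daher \cite{D} interpolation scales. On the other hand, the sphere of a superreflexive space need not even embed uniformly into Hilbert space \cite{A}. Superreflexive spheres therefore come in more than one uniform type, and one wants to know how the Hilbert sphere is related to the others.

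The problem settled here is whether every infinite dimensional superreflexive space absorbs $\ell_2$. If $Y$ is a subspace of a superreflexive space $X$, then $X\sim Y\oplus X/Y$ (see \cite[Chapter 9]{BL}). Combined with \cite{OS}, this gives a positive answer when $X$ contains an unconditional basic sequence. Ferenczi \cite{F} showed that a uniformly convex space may contain no such sequence. In an arbitrary space Dvoretzky's theorem supplies finitely many Hilbert directions at a time, and it is used in this way in the recent work \cite{CWZ} on spheres. Absorption asks for infinitely many such directions at once, together with a complementary factor. The need for that factor separates it from the questions on embedding $\ell_2$ raised in \cite{BLS}. We do not know of a place where the absorption problem itself is posed in print.

In Section 2 we study subspaces $M$ of $X\oplus X^*$ on which the quadratic form $(x,f)\mapsto f(x)$ is nonnegative. We show that $X\sim M$ whenever $X$ is superreflexive and $M$ is maximal with this property (Theorem \ref{model}). The underlying bijection is the parametrization of Minty \cite{M} and Rockafellar \cite{R}. Its use here is to replace $X$ by a space with the same sphere but a different linear structure.

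Section 3 contains the main result, Theorem \ref{main}: an infinite dimensional superreflexive space of density $\kappa$ absorbs $\ell_2(\kappa)$. After passing to a subspace, we exhibit a maximal monotone subspace which has $\ell_2(\kappa)$ as a linear quotient.

In Section 4 we draw consequences for subspaces and quotients and extend absorption to all spaces with an infinite dimensional superreflexive subspace. We also show that the absorbed space must have a Hilbert sphere and that reflexivity alone is not enough. The case of spaces of finite cotype remains open.

All spaces are real, and complex spaces are regarded as real ones. We use freely that superreflexivity passes to closed subspaces, quotients, duals, finite sums and ultrapowers.

\section{Monotone subspaces}

It is convenient to extend maps between spheres radially. Call $T:X\to Y$ an {\em $h$-map} if $T(tx)=tT(x)$ for $t\ge0$ and $T$ is uniformly continuous on bounded sets. Such a map satisfies $\|Tx\|\le C\|x\|$ for some $C$. An {\em equivalence} is a bijection $T$ such that $T$ and $T^{-1}$ are $h$-maps. The following facts are standard.

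\begin{lem}\label{hmaps}
\begin{enumerate}
\item[a)] $X\sim Y$ if and only if there is an equivalence from $X$ onto $Y$. In particular $X\sim Y$ when $X$ and $Y$ are isomorphic.
\item[b)] If $X\sim Y$, then $X\oplus Z\sim Y\oplus Z$ for every $Z$, $\ell_2(X)\sim\ell_2(Y)$, and $X_{\mathcal U}\sim Y_{\mathcal U}$ for every ultrafilter $\mathcal U$.
\end{enumerate}
\end{lem}

\begin{proof}
a) The radial extension of a uniform homeomorphism of spheres is an equivalence. Conversely, if $T$ is an equivalence then $\|Tx\|$ is comparable to $\|x\|$. So $x\mapsto Tx/\|Tx\|$ is a uniform homeomorphism of the spheres.

b) Apply an equivalence and its inverse coordinatewise. Only the case of $\ell_2(X)$ needs a comment. For an $h$-map $T$ and $\ep>0$ there is $C_\ep$ with
$$\|Tx-Ty\|\le\ep(\|x\|+\|y\|)+C_\ep\|x-y\|.$$
To see this, normalize so that $\max(\|x\|,\|y\|)=1$. Then use uniform continuity when $\|x-y\|$ is small and boundedness otherwise. By Minkowski's inequality the coordinatewise map on $\ell_2(X)$ satisfies the same estimate, so it is an $h$-map.
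\end{proof}

A superreflexive space has an equivalent norm which is both uniformly convex and uniformly smooth \cite{E}. Fix such a norm on $X$. Let $J:X\to X^*$ be the duality map, determined by $(Jx)(x)=\|x\|^2=\|Jx\|^2$. It is the derivative of $\frac12\|\cdot\|^2$, and by uniform smoothness it is an $h$-map. Its inverse is the duality map of $X^*$, which has the same properties. Hence
\begin{equation}\label{dual}
X\sim X^*\quad\text{for every superreflexive }X.
\end{equation}
Put $D(x,y)=(Jx-Jy)(x-y)$. This is a sum of three nonnegative terms,
$$D(x,y)=(\|x\|-\|y\|)^2+\big(\|x\|\|y\|-(Jx)(y)\big)+\big(\|x\|\|y\|-(Jy)(x)\big).$$
Uniform convexity therefore gives, for all $R,\ep>0$, some $\delta>0$ such that
\begin{equation}\label{monotone}
\|x\|,\|y\|\le R\ \text{ and }\ D(x,y)\le\delta\quad\Longrightarrow\quad\|x-y\|\le\ep .
\end{equation}

On $W=X\oplus_2X^*$ define
$$Q(x,f)=f(x),\qquad B\big((x,f),(y,g)\big)=\tfrac12\big(f(y)+g(x)\big).$$
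Then $B$ is a symmetric bilinear form, $Q(w)=B(w,w)$, and $|2B(w,w')|\le\|w\|\|w'\|$. For $N\subseteq W$ let $N^\perp$ denote the set of vectors $B$-orthogonal to $N$. Since $X$ is reflexive, $B$ identifies $W$ with $W^*$. Thus $N^{\perp\perp}$ is the closed linear span of $N$, and $W/M^\perp$ is isomorphic to $M^*$ for every closed subspace $M$.

A linear subspace $M\subseteq W$ is {\em monotone} if $Q\ge0$ on $M$. It is {\em maximal monotone} if no larger linear subspace is monotone, in which case it is closed. Neither notion depends on the choice of equivalent norm.

\begin{thm}\label{model}
Let $X$ be superreflexive, normed as above. Let $M\subseteq X\oplus X^*$ be maximal monotone, and put $L=M^\perp$.
\begin{enumerate}
\item[a)] Every coset of $L$ contains exactly one point of the form $(x,Jx)$.
\item[b)] $X\sim M$.
\end{enumerate}
\end{thm}

Part a) follows from the theorems of Rockafellar \cite{R} and Brezis and Browder \cite{BB}. We include a direct variational proof, in the spirit of \cite{SZ}.

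\begin{proof}
First, $Q\le0$ on $L$. For if $l\in L$ and $Q(l)>0$, then $M+\R l$ is monotone. Hence $l\in M$, and so $Q(l)=B(l,l)=0$, which is absurd.

Fix $w\in W$ and consider on $w+L$ the continuous function
$$\Psi(x,f)=\tfrac12\|x\|^2+\tfrac12\|f\|^2-f(x).$$
Since $Q\le0$ on $L$, the function $-Q$ is convex on $w+L$, and
$$-Q(w+l)\ge-Q(w)-\|w\|\|l\|\qquad(l\in L).$$
So $\Psi$ is convex on $w+L$ and tends to infinity there with the norm. By reflexivity it attains its minimum at some point $(x,f)$. Put $x'=J^{-1}f$. Differentiating in a direction $(y,g)\in L$ gives
$$(Jx-f)(y)+g(x'-x)=0.$$
This says that $m=(x'-x,\,Jx-Jx')$ belongs to $L^\perp=M$. Therefore
$$0\le Q(m)=-D(x,x').$$
By \eqref{monotone} we get $x=x'$, that is, $f=Jx$. Thus the $h$-map
$$T:X\to W/L,\qquad Tx=(x,Jx)+L,$$
is onto.

Next let $x,y\in X$ and $\Delta=(x-y,Jx-Jy)$, so that $Q(\Delta)=D(x,y)$. For every $d\in\Delta+L$,
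$$0\ge Q(\Delta-d)=D(x,y)-2B(\Delta,d)+Q(d).$$
Hence $D(x,y)\le\|\Delta\|\|d\|+\frac12\|d\|^2$. Taking the infimum over $d$ yields
\begin{equation}\label{inverse}
D(x,y)\le\|\Delta\|\,\|Tx-Ty\|+\tfrac12\|Tx-Ty\|^2 .
\end{equation}
In particular $T$ is injective, which finishes a).

For $y=0$, inequality \eqref{inverse} reads $\|x\|^2\le\sqrt2\,\|x\|\|Tx\|+\frac12\|Tx\|^2$, and so $\|x\|\le2\|Tx\|$. Thus $T^{-1}$ maps bounded sets to bounded sets. By \eqref{inverse} and \eqref{monotone} it is uniformly continuous on them. So $T$ is an equivalence, and by \eqref{dual},
$$X\sim W/L\sim M^*\sim M.\qedhere$$
\end{proof}

\begin{remark}\label{maximal}
We shall verify maximality as follows. Suppose that $M$ is monotone and that $M=N^\perp$ for a set $N\subseteq M$ on which $Q$ vanishes. Then $M$ is maximal. Indeed, let $w$ lie in a monotone subspace containing $M$, and let $v\in N$. Then
$$Q(w)+2tB(w,v)=Q(w+tv)\ge0\quad\text{for all }t\in\R.$$
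Hence $B(w,v)=0$, and so $w\in M$.
\end{remark}

The known splitting result quoted in the introduction is a special case of Theorem \ref{model}.

\begin{cor}\label{split}
If $Y$ is a closed subspace of a superreflexive space $X$, then $X\sim Y\oplus X/Y$.
\end{cor}

\begin{proof}
Let $M=\{(y,f):y\in Y,\ f|_Y=0\}$. Then $Q=0$ on $M$ and $M=M^\perp$, so $M$ is maximal monotone. It is isomorphic to $Y\oplus(X/Y)^*$. Apply Theorem \ref{model} and \eqref{dual}.
\end{proof}

\section{Hilbert factors}

This section is devoted to the absorption theorem.

\begin{thm}\label{main}
Let $X$ be an infinite dimensional superreflexive Banach space of density $\kappa$. Then $X\sim X\oplus\ell_2(\kappa)$.
\end{thm}

The proof requires some notation. Let $E$ be a Banach space with a biorthogonal system $(e_{\gamma,m},e^*_{\gamma,m})\in E\times E^*$, indexed by $\gamma\in\Gamma$ and $m\in\N=\{1,2,\ldots\}$. We think of $\gamma$ as the name of a row. For $w=(x,f)\in E\oplus E^*$ put
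$$a_{\gamma,m}(w)=\frac{e^*_{\gamma,m}(x)+f(e_{\gamma,m})}2,\qquad
b_{\gamma,m}(w)=\frac{e^*_{\gamma,m}(x)-f(e_{\gamma,m})}2,$$
and define the closed subspace
\begin{equation}\label{defM}
M=\big\{w\in E\oplus E^*:\ b_{\gamma,m}(w)=a_{\gamma,m+1}(w)\ \text{ for all }\gamma,m\big\}.
\end{equation}
For an orthonormal basis this relation is a Cayley transform of a unilateral shift, as in von Neumann's examples of maximal symmetric operators which are not self-adjoint.

We omit $w$ from the notation when it is clear. Since $e^*_{\gamma,m}(x)f(e_{\gamma,m})=a_{\gamma,m}^2-b_{\gamma,m}^2$, the sums along a row telescope for $(x,f)\in M$:
\begin{equation}\label{telescope}
\sum_{j=1}^m e^*_{\gamma,j}(x)f(e_{\gamma,j})=a_{\gamma,1}^2-b_{\gamma,m}^2 .
\end{equation}
We would like to add these identities over all rows. The expansion of $f(x)$ may converge only conditionally, so the order of the terms has to be planned.

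\begin{lem}\label{energy}
Let $X$ be as in Theorem \ref{main}. There are a closed subspace $E\subseteq X$ and a biorthogonal system as above, with $|\Gamma|=\kappa$, such that
\begin{equation}\label{identity}
f(x)=\sum_{\gamma\in\Gamma}a_{\gamma,1}(x,f)^2\qquad\text{for all }(x,f)\in M.
\end{equation}
\end{lem}

\begin{proof}
{\bf The separable case.} Let $(e_n)$ be a normalized basic sequence in $X$, and let $E$ be its closed span. Since $E$ is reflexive, the biorthogonal functionals $(e_n^*)$ form a seminormalized basis of $E^*$. We use the theorem of Gurarii, Gurarii and James \cite{GG,J}: for a seminormalized basis of a superreflexive space there is $q<\infty$ such that the coefficient sequence of every vector lies in $\ell_q$. Apply it to $E$ and to $E^*$. We obtain $q<\infty$ such that for all $(x,f)\in E\oplus E^*$ the numbers $b_n=\frac12(e_n^*(x)-f(e_n))$ satisfy
\begin{equation}\label{lq}
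\sum_n|b_n|^q<\infty .
\end{equation}

Partition $\N$ into successive intervals $R_1<R_2<\cdots$ of lengths
$$|R_t|=k_t=\lceil\log_2(t+1)\rceil .$$
Let $\Gamma=\N$. Row $\gamma$ consists of those $e_n$ for which $n$ is the $\gamma$th element of some $R_t$, listed in their natural order as $e_{\gamma,1},e_{\gamma,2},\ldots$. The sequence $(k_t)$ is nondecreasing and unbounded, so every row is infinite.

Let $(x,f)\in M$. The rows meeting $R_1\cup\dots\cup R_t$ are those with $\gamma\le k_t$. Their last indices in this set are exactly the elements of $R_t$. By \eqref{telescope},
\begin{equation}\label{partial}
\sum_{n\le\max R_t}e_n^*(x)f(e_n)=\sum_{\gamma\le k_t}a_{\gamma,1}^2-\sum_{n\in R_t}b_n^2 .
\end{equation}
By \eqref{lq} we have $\max_{n\in R_t}|b_n|^q\le1/t$ for infinitely many $t$. Along these $t$,
$$\sum_{n\in R_t}b_n^2\le k_t\,t^{-2/q}\longrightarrow0 .$$
The left side of \eqref{partial} tends to $f(x)$, and \eqref{identity} follows.

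\smallskip
{\bf The nonseparable case.} Here the rows can be placed one after another in a transfinite basic sequence, obtained by Mazur's method. By recursion on $\alpha<\kappa$ choose increasing sets $F_\alpha\subseteq S_{X^*}$ and unit vectors $e_\alpha$ such that
\begin{itemize}
\item $|F_\alpha|\le\max(|\alpha|,\aleph_0)$,
\item $F_\alpha$ is $1$-norming for the span of $\{e_\beta:\beta<\alpha\}$,
\item every member of $F_\alpha$ vanishes at $e_\alpha$.
\end{itemize}
The vector $e_\alpha$ exists. Otherwise, by reflexivity, $F_\alpha$ would span a dense subspace of $X^*$, and $X$ would have density less than $\kappa$.

Let $E$ be the closed span of $(e_\alpha)_{\alpha<\kappa}$. For $\alpha\le\kappa$ the natural projection $P_\alpha$ of $E$ onto the closed span of $\{e_\beta:\beta<\alpha\}$ has norm at most one. If $\lambda\le\kappa$ is a limit ordinal, then $P_\alpha x\to P_\lambda x$ as $\alpha\uparrow\lambda$, because this holds for finite combinations $x$. Define $e_\alpha^*\in E^*$ by $(P_{\alpha+1}-P_\alpha)x=e_\alpha^*(x)e_\alpha$. Since $\kappa$ is an uncountable cardinal, $\omega\cdot\kappa=\kappa$. We may therefore put $\Gamma=\kappa$ and $e_{\gamma,m}=e_{\omega\cdot\gamma+(m-1)}$.

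Let $(x,f)\in M$ and $\gamma<\kappa$. The series $\sum_m e^*_{\gamma,m}(x)e_{\gamma,m}$ converges, so $e^*_{\gamma,m}(x)\to0$ as $m\to\infty$. Also $f(e_{\gamma,m})\to0$, since a normalized basic sequence in a reflexive space is weakly null. Thus $b_{\gamma,m}\to0$, and \eqref{telescope} gives
$$f(P_{\omega\cdot(\gamma+1)}x)-f(P_{\omega\cdot\gamma}x)=a_{\gamma,1}^2 .$$
By transfinite induction, $f(P_{\omega\cdot\gamma}x)=\sum_{\beta<\gamma}a_{\beta,1}^2$ for all $\gamma\le\kappa$. The case $\gamma=\kappa$ is \eqref{identity}.
\end{proof}

\begin{lem}\label{quotient}
For $E$ and the system given by Lemma \ref{energy}, the subspace $M$ in \eqref{defM} is maximal monotone in $E\oplus E^*$, and
$$\pi w=\big(a_{\gamma,1}(w)\big)_{\gamma\in\Gamma}$$
defines a bounded linear operator from $M$ onto $\ell_2(\Gamma)$.
\end{lem}

\begin{proof}
Give $E$ a uniformly convex and uniformly smooth norm, and use the notation of Section 2 for $E$. Identity \eqref{identity} says that
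$$\|\pi w\|_2^2=Q(w)\le\tfrac12\|w\|^2\qquad(w\in M).$$
So $M$ is monotone and $\pi$ is bounded.

Let $N$ be the set of vectors
$$v_{\gamma,m}=\big(e_{\gamma,m+1}+e_{\gamma,m},\ e^*_{\gamma,m+1}-e^*_{\gamma,m}\big).$$
For every $w\in E\oplus E^*$ we have $B(w,v_{\gamma,m})=a_{\gamma,m+1}(w)-b_{\gamma,m}(w)$. Hence $M=N^\perp$. At $v_{\gamma,m}$ the functionals $a_{\gamma,m+1}$ and $b_{\gamma,m}$ equal $1$, and all the other $a$'s and $b$'s vanish. So $N\subseteq M$, and both $\pi$ and $Q$ vanish on $N$. By Remark \ref{maximal}, $M$ is maximal. Moreover $L=M^\perp$ is the closed span of $N$, so $L\subseteq\ker\pi\subseteq M$.

Now let $u\in\ell_2(\Gamma)$ be finitely supported. The vector
$$w=\sum_\gamma u_\gamma\,(e_{\gamma,1},e^*_{\gamma,1})$$
belongs to $M$, and $\pi w=u$. Its norm may be large, but Theorem \ref{model}a provides a point $(x,Jx)$ in the coset $w+L$. This point also lies in $M$ and is sent to $u$ by $\pi$. Therefore
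$$\|Jx\|^2=\|x\|^2=Q(x,Jx)=\|u\|_2^2 .$$
So every finitely supported $u$ has a preimage of norm $\sqrt2\,\|u\|_2$. Every vector of $\ell_2(\Gamma)$ is the sum of an absolutely convergent series of finitely supported vectors. Since $M$ is complete, $\pi$ is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $E$, $M$ and $\pi$ from the two lemmas. Theorem \ref{model} gives $E\sim M$. The space $M$ is superreflexive, and $M/\ker\pi$ is isomorphic to $\ell_2(\kappa)$. Two applications of Corollary \ref{split} yield
$$X\sim E\oplus X/E\sim M\oplus X/E\sim\ell_2(\kappa)\oplus V,\qquad\text{where }V=\ker\pi\oplus X/E .$$
Since $\ell_2(\kappa)$ is isomorphic to its square,
$$X\oplus\ell_2(\kappa)\sim\ell_2(\kappa)\oplus\ell_2(\kappa)\oplus V\sim\ell_2(\kappa)\oplus V\sim X.\qedhere$$
\end{proof}

\begin{remark}
The radial extension of a homeomorphism of spheres preserves norms. Hence the unit balls of $X$ and $X\oplus\ell_2(\kappa)$ are uniformly homeomorphic for every equivalent norm on the sum. With the maximum norm this says that $B_X$ is uniformly homeomorphic to the product $B_X\times B_{\ell_2(\kappa)}$.
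\end{remark}

\section{Remarks on the classification of spheres}

Absorption allows us to discard a subspace or quotient with a Hilbert sphere, whatever the uniform type of the remaining part.

\begin{prop}\label{discard}
Let $Y$ be a closed subspace of a superreflexive space $X$. Suppose that one of $Y$ and $X/Y$ has a Hilbert sphere. Suppose that the other one, call it $V$, is infinite dimensional and has the same density as $X$. Then $X\sim V$.
\end{prop}

\begin{proof}
Let $\kappa$ be the density of $X$. By Corollary \ref{split}, $X\sim V\oplus H$ for a Hilbert space $H$ of density at most $\kappa$. Theorem \ref{main} applied to $V$ gives
$$V\oplus H\sim V\oplus\ell_2(\kappa)\oplus H\sim V\oplus\ell_2(\kappa)\sim V.\qedhere$$
\end{proof}

Theorem \ref{main} also makes Pe\l czy\'nski's decomposition method available for subspaces without unconditional basic sequences. For earlier uses of the method with spheres see \cite[Chapter 9]{BL}.

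\begin{prop}\label{hereditary}
Let $X$ be superreflexive, of arbitrary density, with a Hilbert sphere. Then the following spaces have Hilbert spheres:
\begin{enumerate}
\item[a)] every quotient of a closed subspace of $X$,
\item[b)] every Banach space crudely finitely representable in $X$.
\end{enumerate}
\end{prop}

\begin{proof}
Finite dimensional spaces need no argument. Let $Y\subseteq X$ be an infinite dimensional closed subspace of density $\kappa$, and let $T$ be an equivalence from $X$ onto a Hilbert space. Put $X_0=Y$. Let $H_n$ be the closed span of $T(X_n)$, and let $X_{n+1}$ be the closed span of $T^{-1}(H_n)$. Then $Z=\overline{\bigcup_nX_n}$ has density $\kappa$, and $T$ maps it onto $\overline{\bigcup_nH_n}$. So $Z\sim\ell_2(\kappa)$, and hence $\ell_2(Z)\sim\ell_2(\kappa)$. By Corollary \ref{split} and Lemma \ref{hmaps},
$$\ell_2(Z)\sim\ell_2(Y)\oplus\ell_2(Z/Y)\sim Y\oplus\ell_2(Y)\oplus\ell_2(Z/Y)\sim Y\oplus\ell_2(Z).$$
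Thus $\ell_2(\kappa)\sim Y\oplus\ell_2(\kappa)\sim Y$, the last step by Theorem \ref{main}.

The dual of a quotient of $Y$ is a subspace of $Y^*$, so a) follows from this and \eqref{dual}. A space as in b) is isomorphic to a subspace of an ultrapower of $X$. That ultrapower is superreflexive, and it has a Hilbert sphere by Lemma \ref{hmaps}.
\end{proof}

As a result, the absorbed space in Theorem \ref{main} cannot be improved.

\begin{cor}
A separable superreflexive space $Y$ is absorbed by every infinite dimensional superreflexive space if and only if $Y$ has a Hilbert sphere.
\end{cor}

\begin{proof}
Sufficiency is contained in Proposition \ref{discard}. Conversely, if $\ell_2$ absorbs $Y$, then Proposition \ref{hereditary} applies to the subspace $Y$ of $\ell_2\oplus Y$.
\end{proof}

Next we remove the assumption that the whole space is superreflexive.

\begin{prop}
Suppose that a Banach space $X$ has an infinite dimensional superreflexive subspace $Y$ of density $\kappa$. Then $X\sim X\oplus\ell_2(\kappa)$.
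\end{prop}

\begin{proof}
By Theorem \ref{main} it is enough to know that $X\sim Y\oplus X/Y$. This is due to Kalton \cite{K}, and we give a short argument. Let $|\cdot|$ be an equivalent uniformly convex norm on $Y$ with $|y|\le K\|y\|$. For $x\in X$ and $z\in Y$ put
$$\Phi_x(z)=\sup_{y\in Y}\big(|z-y|^2-2K^2\|x-y\|^2\big).$$
When $x$ and $z$ range over bounded sets, the supremum may be restricted to a fixed bounded set of $y$. So on bounded sets $\Phi_x(z)$ is Lipschitz in $x$, and it is uniformly convex in $z$ with a modulus independent of $x$. Also
$$\Phi_x(z)\ge|z|^2-2K^2\|x\|^2\quad\text{and}\quad\Phi_x(0)\le2K^2\|x\|^2 .$$
Hence $\Phi_x$ has a unique minimizer $r(x)$, with $|r(x)|\le2K\|x\|$, and $r:X\to Y$ is an $h$-map.

Since $\Phi_{x+y}(z+y)=\Phi_x(z)$, we have $r(x+y)=r(x)+y$ for $y\in Y$. The $h$-map $x\mapsto(r(x),x+Y)$ therefore has the inverse
$$(y,x+Y)\mapsto y+x-r(x).$$
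This is again an $h$-map, because nearby cosets in a bounded set have nearby bounded representatives.
\end{proof}

\begin{remark}
Theorem \ref{main} fails for reflexive spaces. Let $T^*$ be Tsirelson's original space, and give the $k$-element subsets of $\N$ the graph metric $\frac12|A\triangle A'|$. By \cite{BLS} there is an absolute constant $C$ with the following property. Every Lipschitz map $\varphi$ from this graph into $T^*$ has oscillation at most $C\operatorname{Lip}(\varphi)$ on the $k$-element subsets of some infinite set.

Compose a uniformly continuous map $S_{\ell_2}\to T^*$ with $A\mapsto k^{-1/2}1_A$. The Lipschitz constants tend to $0$ as $k\to\infty$, while disjoint sets give orthogonal unit vectors. So $S_{\ell_2}$ does not embed uniformly into $T^*$, and $T^*$ does not absorb $\ell_2$.
\end{remark}

The space $T^*$ has no finite cotype. Our proof depends on uniform convexity through \eqref{monotone}, and it leaves the following question unanswered.

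\begin{prob}
Does every infinite dimensional Banach space of finite cotype absorb $\ell_2$? Is this true at least for spaces of nontrivial type?
\end{prob}

\end{document}
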